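\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\EE}{\mathbb E}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\sgn}{\operatorname{sgn}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{Optimal Wasserstein rates for the approximation of Brox's diffusion by Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal exponents for the convergence of Sinai's random walk, with mesh $\delta$ and weak disorder, to Brox's diffusion. The error is the Wasserstein distance between the quenched laws of the whole paths. The two environments can be coupled so that this distance tends to zero in probability at any rate strictly smaller than $1$, and no coupling gives a rate above $1$. In the mean we obtain the rate $1/2$ up to logarithms, and we prove that this is optimal whenever the environment has a nonzero third moment. The rate known so far was about $1/17$, for smooth functions of the position at a fixed time.
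\end{abstract}

\section*{Introduction}

This article determines how fast Sinai's random walk \cite{Sinai} approaches Brox's diffusion \cite{Brox}. These are the basic discrete and continuous models of recurrent motion in a one-dimensional random medium.

To describe the problem, let $(\xi_i)_{i\in\Z}$ be centered iid random variables with an exponential moment. Let $V^\delta$ be the step function that jumps by $\sqrt\delta\,\xi_i$ at $i\delta$. Sinai's walk $X^\delta$ moves on $\delta\Z$, takes one step every $\delta^2$ units of time, and goes from $i\delta$ to the right with probability $(1+e^{\sqrt\delta\xi_i})^{-1}$. As $\delta\to0$, the potential $V^\delta$ converges in law to a two-sided Brownian motion $W$. Seignourel \cite{Seignourel} proved that $X^\delta$ converges in law to Brox's diffusion $X$, the formal solution of
\[
dX_t=dB_t-\tfrac12W'(X_t)\,dt .
\]
The drift is a white noise, so the usual error analysis for stochastic differential equations does not apply.

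The question of the speed was taken up by Geng, Gradinaru and Tindel \cite{GGT}. They consider a lazy version of the walk with bounded $\xi_i$ and couple the environments by the Koml\'os--Major--Tusn\'ady (KMT) theorem. With rough path techniques they show that the quenched expectations of $f(X^\delta_t)$ and $f(X_t)$, for $f\in C^3_b$, differ by at most a random constant times $\delta^{1/17}$. To our knowledge this is the only rate available, and the true order of the error has remained open.

We measure the error by the Wasserstein distance $D_\delta$ between the two quenched laws on the path space. It controls all Lipschitz path functionals at once. The answer depends on how the randomness of the environment is treated.
\begin{itemize}
\item \emph{In probability the optimal exponent is $1$} (Theorem~\ref{thm:prob}). For every $\kappa>0$ there is a coupling of the environments under which $D_\delta\le\delta^{1-\kappa}$ with probability tending to one. Under every coupling, $D_\delta\ge\delta/5$ with probability tending to one.
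\item \emph{In the mean the optimal exponent is $1/2$} (Theorem~\ref{thm:mean}). There is a coupling with $\EE D_\delta\le\delta^{1/2-o(1)}$. If $\EE\xi_0^3\ne0$, then $\EE D_\delta\ge\delta^{1/2+o(1)}$ under every coupling.
\end{itemize}
The first statement may be unexpected, because $V^\delta$ has jumps of order $\sqrt\delta$ and cannot be uniformly closer than that to $W$. What matters, however, is the distance between the primitives of $e^{\pm V^\delta}$ and $e^{\pm W}$ (Theorem~\ref{thm:det}), and this can be made much smaller.

\bigskip
Our starting point is the method of Ankirchner, Kruse and Urusov \cite{AKU}. They obtain Wasserstein rates for diffusions with arbitrarily irregular characteristics by embedding the approximating chain into the diffusion. The embedding uses exit times from symmetric intervals whose expected duration is the time step. Sinai's walk has such an embedding into the diffusion with potential $V^\delta$. Used directly as a coupling, an embedding of this kind leaves an error of order $\delta^{1/2}$ even for Brownian motion, as is shown in \cite{AKU}. We therefore use it in Laplace transformed form, as an exact identity between resolvents. This lets us compare transition densities on all relevant time scales, and the paths are then coupled one scale at a time.

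Several other ingredients have a history. Diffusions with step potentials were used to study Sinai's walk at large times by Schumacher \cite{Schumacher} and, together with the KMT theorem, by Hu and Shi \cite{HuShi}. Identities between discrete and continuous resolvents are familiar for metric graphs \cite{Cattaneo}. Dyadic quantile coupling is the idea of \cite{KMT}. Correcting a coupling by a small drift, at a price in total variation, is the technique of generalized couplings; see, e.g., \cite{KS}. Our lower bound in the mean uses Lindeberg's replacement method. Heat kernel estimates for Brox's diffusion itself can be found in \cite{CW} and \cite{WYZ}; we do not use them.

\bigskip
Section~\ref{sec:main} contains the setting and the results. Section~\ref{sec:emb} describes the embedding and its first consequences. In Section~\ref{sec:kernel} we compare transition densities, and in Section~\ref{sec:path} we couple the paths. Sections \ref{sec:prob} and~\ref{sec:mean} establish the two rates and their optimality.

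\section{The two models and main results}\label{sec:main}

Fix $T\in(0,\infty)$ and $\vartheta\in(0,1]$. For $\delta\in(0,1)$ set
\[
h=\vartheta\delta^2,\qquad \ell=\log(1/\delta).
\]
We write $\|\cdot\|$ for the supremum norm. For paths it is taken over $[0,T]$.

A \emph{potential} is a locally bounded Borel function $V\colon\R\to\R$. The \emph{diffusion in $V$} has scale function $s(x)=\int_0^xe^{V}$, speed measure $2e^{-V(x)}dx$ and generator
\[
\cL^Vf=\tfrac12e^V(e^{-V}f')'.
\]
When started at $0$, it can be built from a Brownian motion $B$ with local times $L$ as
\begin{equation}\label{eq:timechange}
t\mapsto s^{-1}(B_{A^{-1}(t)}),\qquad A(u)=\int_\R L_u^{s(x)}e^{-V(x)}\,dx .
\end{equation}
Its generator is self-adjoint and nonpositive in $L^2(e^{-V}dx)$, and it has a symmetric, jointly continuous transition density with respect to $e^{-V}dx$ (see \cite{IM}). None of the diffusions below explodes: either the potential is bounded, or Lemma~\ref{lem:tail} applies. We denote by $P^V$ the law on $C[0,T]$ of the diffusion started at $0$. It does not change if a constant is added to $V$.

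A \emph{step potential} is constant on each interval $[i\delta,(i+1)\delta)$. The \emph{walk in $V$} is the Markov chain on $\delta\Z$ with transition matrix
\[
\Pi(x,x\pm\delta)=\frac{\vartheta\,e^{-V(x\pm)}}{e^{-V(x+)}+e^{-V(x-)}},\qquad \Pi(x,x)=1-\vartheta .
\]
It takes its steps at the times $h,2h,\dots$ and is interpolated linearly. We denote by $Q^V$ its law on $C[0,T]$ when started at $0$. The case $\vartheta=1$ is the classical walk, and $\vartheta<1$ gives the lazy walk.

Let $(\xi_i)_{i\in\Z}$ be iid with $\EE\xi_0=0$, $\EE\xi_0^2=\sigma^2>0$ and $\EE e^{c|\xi_0|}<\infty$ for some $c>0$. Let $V^\delta$ be the step potential with $V^\delta(0)=0$ that jumps by $\sqrt\delta\,\xi_i$ at $i\delta$. Let $W$ be a two-sided Brownian motion with variance $\sigma^2$. Sinai's walk $X^\delta$ is the walk in $V^\delta$, and Brox's diffusion $X$ is the diffusion in $W$. The symbols $\PP,\EE$ refer to all the randomness, while $P,E$ refer to a fixed environment. We study
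\[
D_\delta=\mathcal W_1(Q^{V^\delta},P^W)=\inf E\|X^\delta-X\|,
\]
where the infimum runs over all couplings of $Q^{V^\delta}$ and $P^W$. The distribution of $D_\delta$ depends on how $V^\delta$ and $W$ are coupled.

\begin{theo}\label{thm:prob}
(i) Let $\kappa\in(0,\frac12)$. For all sufficiently small $\delta$ there is a coupling of $V^\delta$ and $W$ such that
\[
\PP(D_\delta>\delta^{1-\kappa})\le\delta^{\kappa/4}.
\]
(ii) For every choice of couplings, $\PP(D_\delta<\delta/5)\to0$ as $\delta\to0$.
\end{theo}

\begin{theo}\label{thm:mean}
(i) For all sufficiently small $\delta$ there is a coupling of $V^\delta$ and $W$ such that
\[
\EE D_\delta\le\sqrt\delta\,\ell^{57}\qquad\text{and}\qquad \PP(D_\delta>\sqrt\delta\,\ell^{57})\le\delta^2 .
\]
(ii) Suppose that $\EE\xi_0^3\neq0$. Let $f$ be an odd Lipschitz function with $f(x)=x$ on $[-1,1]$. Then there is $c>0$ such that for all sufficiently small $\delta$
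\[
\sup_{t\in[0,T]}\big|\EE f(X^\delta_t)-\EE f(X_t)\big|\ge c\sqrt\delta\,\ell^{-3}.
\]
In particular, taking $f(x)=x$, we have $\EE D_\delta\ge c\sqrt\delta\,\ell^{-3}$ under every coupling.
\end{theo}

\begin{remark}
The couplings for different $\delta$ can be realized with one and the same $W$. By the Borel--Cantelli lemma, the upper bound of Theorem~\ref{thm:mean} then holds eventually along $\delta=1/n$, almost surely. The same is true for Theorem~\ref{thm:prob} along $\delta=2^{-n}$. In Theorem~\ref{thm:mean}(ii) one may take $f\in C_b^\infty$. So even for smooth functions of the position, an error bound $C\delta^\lambda$ on $[0,T]$ with $\lambda>\frac12$ cannot hold in general with an integrable $C$.
\end{remark}

\begin{remark}
The results identify the exponents only, and we have not tried to optimize the logarithmic factors. If $\EE\xi_0^3=0$, we do not know the best rate in the mean.
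\end{remark}

Both upper bounds come from a deterministic statement. Let $U$ be a potential, $V$ a step potential, and $\eps\in[\delta,\delta^{1/4}]$.

\medskip
\textbf{Condition~(H$\eps$)} For every compact interval $I$ of length at most $1$ and all $x,y\in I$,
\begin{gather}
|U(x)-U(y)|\le\ell\,|x-y|^{1/3},\label{H1}\\
|U(x)-V(x)|\le\delta^{1/4},\label{H2}\\
\Big|\int_I(e^{\pm V}-e^{\pm U})\Big|\le\eps\sup_Ie^{\pm U}\quad\text{for both signs.}\label{H3}
\end{gather}
We say that the condition holds \emph{on $[-r,r]$} if it holds for all $I\subset[-r,r]$. A potential is \emph{eventually constant} if it is constant near $-\infty$ and constant near $+\infty$.

\begin{theo}\label{thm:det}
There is $\delta_0=\delta_0(T,\vartheta)>0$ with the following property. Suppose that $\delta\le\delta_0$, that $U$ and $V$ are eventually constant and that Condition~(H$\eps$) holds. Then there is a coupling $(Y,Y^\delta)$ of $P^U$ and $Q^V$ such that
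\[
P\big(\|Y-Y^\delta\|>\eps\ell^{8}\big)\le\eps\ell^{51}.
\]
\end{theo}

From now on $\delta$ is sufficiently small. The constants $c,C\in(0,\infty)$, and those implied by $O(\cdot)$, may change from line to line. They depend only on the fixed data $T$, $\vartheta$, $\kappa$, $f$ and the law of $\xi_0$. A quantity is \emph{negligible} if it is $O(e^{-c\ell^{3/2}})$, and hence smaller than every power of $\delta$. An event is negligible if its probability is.

\section{Embedding the walk into a diffusion}\label{sec:emb}

Let $V$ be a step potential and $Y$ the diffusion in $V$, started in $\delta\Z$. Set $\tau_0=0$. Given $\tau_{n-1}$, toss an independent coin. With probability $1-\vartheta$ set $\tau_n=\tau_{n-1}$, and otherwise set
\[
\tau_n=\inf\{t\ge\tau_{n-1}:|Y_t-Y_{\tau_{n-1}}|=\delta\}.
\]
For $\vartheta=1$ these are the stopping times of \cite{AKU} with constant step size $\delta$.

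\begin{lemma}\label{lem:emb}
The sequence $(Y_{\tau_n})$ is the walk in $V$. The time lags $\tau_n-\tau_{n-1}$ are iid with mean $h$. A nonzero lag is distributed as the exit time of Brownian motion from $(-\delta,\delta)$. If $\vartheta=1$, the lags are independent of the walk.
\end{lemma}

\begin{proof}
Start at $x\in\delta\Z$ and let $H$ be the exit time from $(x-\delta,x+\delta)$. For $k>0$, both $\cosh(k(z-x))$ and $e^{V(z)}\sinh(k(z-x))$ solve $\cL^Vu=\frac{k^2}2u$ on this interval. By optional stopping, the numbers $A_\pm=E_x[e^{-k^2H/2};Y_H=x\pm\delta]$ satisfy
\[
A_++A_-=\frac1{\cosh(k\delta)},\qquad e^{V(x+)}A_+=e^{V(x-)}A_- .
\]
Hence $A_\pm=\Pi(x,x\pm\delta)/(\vartheta\cosh(k\delta))$. The strong Markov property yields all the claims.
\end{proof}

We next express the embedding through resolvents. Let $V$ be any eventually constant potential and let $\operatorname{Re}k>0$. Let $u_\pm$ be the solution of $\cL^Vu=\frac{k^2}2u$ that equals $e^{\mp kx}$ near $\pm\infty$, and put
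\[
m_\pm=\mp\frac{e^{-V}u_\pm'}{k\,u_\pm}.
\]
Integration by parts gives
\[
-k^{-1}(e^{-V}u_+'\bar u_+)(x)=\int_x^\infty e^{-V}\big(k^{-1}|u_+'|^2+k|u_+|^2\big),
\]
and the right-hand side has positive real part. So $u_+$ has no zeros and $\operatorname{Re}m_+>0$. The same holds for $u_-$ and $m_-$. These functions satisfy the Riccati equations
\begin{equation}\label{eq:ric}
m_\pm'=\pm k\,(e^Vm_\pm^2-e^{-V}).
\end{equation}
The kernel $G_k^V$ of $(\frac{k^2}2-\cL^V)^{-1}$ with respect to $e^{-V}dx$ is symmetric. For $x\le y$ it is a constant multiple of $u_-(x)u_+(y)$, namely
\begin{equation}\label{eq:green}
G_k^V(x,y)=\frac{2}{k\,(m_++m_-)(x)}\exp\Big(-k\int_x^ye^Vm_+\Big).
\end{equation}

If $V$ is a step potential, then $\Pi$ is reversible with respect to $\mu(x)=\int_{x-\delta/2}^{x+\delta/2}e^{-V}$. Its spectrum in $L^2(\mu)$ lies in $[1-2\vartheta,1]$. Set
\[
w(k)=1-\vartheta+\vartheta\cosh(k\delta).
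\]

\begin{lemma}\label{lem:res}
Let $V$ be an eventually constant step potential. Then $\Pi u_\pm=w(k)u_\pm$ on $\delta\Z$. If $w(k)\notin[-1,1]$, then for $x,y\in\delta\Z$
\begin{equation}\label{eq:res}
(w(k)-\Pi)^{-1}(x,y)\,w'(k)=k\,G_k^V(x,y)\,\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be continuous and solve $u''=k^2u$ on the two cells adjacent to $x\in\delta\Z$. Then $u(x\pm\delta)=u(x)\cosh(k\delta)\pm u'(x\pm)\sinh(k\delta)/k$. If $J$ denotes the jump of $e^{-V}u'$ at $x$, it follows that
\[
\Pi u(x)=w(k)u(x)+\frac{w'(k)\,J}{2k\mu(x)} .
\]
For $u_\pm$ we have $J=0$. The function $G_k^V(\cdot,y)$ belongs to $L^2(\mu)$. For it, $J=-2$ at $y$ and $J=0$ elsewhere.
\end{proof}

The embedding also carries tail bounds over from diffusions to walks.

\begin{lemma}\label{lem:tail}
Let $V$ be a random potential whose oscillations $O_j$ over the intervals $(2j-1,2j+1)$, $j\in\Z$, are independent and satisfy $\PP(O_j\le M)\ge\frac12$. Let $H_y$ be the exit time from $(-y,y)$ of the diffusion in $V$ started at $0$. Then $\EE e^{-H_y}\le Ce^{-cy}$, with constants depending only on $M$. Moreover, uniformly in $\delta$,
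\begin{equation}\label{eq:tail}
\PP(\|X\|\ge y)+\PP(\|X^\delta\|\ge y)\le Ce^{-cy},\qquad y>0 .
\end{equation}
\end{lemma}

\begin{proof}
The solution of $u(x)=1+2\int_{2j}^xe^{V(y)}\int_{2j}^ye^{-V(z)}u(z)\,dz\,dy$ satisfies $\cL^Vu=u$ and $u(2j\pm1)\ge1+e^{-O_j}$. So the exit time $H$ from $(2j-1,2j+1)$ has $E_{2j}e^{-H}\le(1+e^{-O_j})^{-1}$. To reach $2n$, the diffusion must complete such an exit for each of $j=0,\dots,n-1$ in turn, and similarly on the left. The strong Markov property and independence give the first claim.

By Kolmogorov's maximal inequality, the claim applies to $W$ and $V^\delta$ with $M$ independent of $\delta$. This gives the bound on $X$. For the walk let $n=\lceil T/h\rceil$. By Lemma~\ref{lem:emb},
\[
\PP(\|X^\delta\|\ge y)\le\PP(H_y\le\tau_n)\le\big(\EE e^{\tau_n}\,\EE e^{-H_y}\big)^{1/2},
\]
and $\EE e^{\tau_n}=(1-\vartheta+\vartheta/\cos(\sqrt2\delta))^n\le C$.
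\end{proof}

\section{Condition~(H$\eps$) implies close transition densities}\label{sec:kernel}

In this section and the next, the assumptions of Theorem~\ref{thm:det} are in force. Let $q_t$ be the symmetric transition density of the diffusion in $U$. Then $p_t(x,y)=q_t(x,y)e^{-U(y)}$ is its density with respect to Lebesgue measure. Let $\gamma_t$ be the density of $N(0,t)$.

Call $t$ \emph{admissible} if $t\in2h\N$ and $\eps^2\ell^{12}\le t\le\ell^{-30}$. For such $t$ set
\[
\omega_t=\ell\,t^{1/6}+2\delta^{1/4}\le2\ell^{-4}.
\]
Let $a$ be the period of the walk, that is, $a=2$ if $\vartheta=1$ and $a=1$ otherwise. For $y\in a\delta\Z$ let $I_y=[y-a\delta/2,y+a\delta/2)$. Note that $\int_{I_y}e^{-V}=a\mu(y)$.

\begin{propo}\label{prop:kernel}
Let $t$ be admissible.

(a) From any starting point, the diffusion in $U$ moves farther than $\ell\sqrt t/2$ within time $t$ with probability at most $2e^{-\ell^2/64}$. The same holds for the walk in $V$.

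(b) On $\{|x-y|\le10\ell\sqrt t\}$ we have $p_t(x,y)=\gamma_t(x-y)e^{\Psi_t(x,y)}$. Here $|\Psi_t|\le C\omega_t\ell^3$, and $\Psi_t$ is Lipschitz in $x$ with constant $C\omega_t\ell^3/\sqrt t$.

(c) For $x,y\in a\delta\Z$ with $|x-y|\le10\ell\sqrt t$,
\[
\Pi^{t/h}(x,y)=\big(1+O(\eps\ell^5/\sqrt t)\big)\,q_t(x,y)\int_{I_y}e^{-V}.
\]
\end{propo}

For the proof we measure time in units of $t$ and space in units of $\sqrt t$, and we keep the names $U$ and $V$. The mesh becomes $\hat\delta=\delta/\sqrt t$. Put $\hat\eps=\eps/\sqrt t$ and $\omega=\omega_t$, so that $\hat\delta\le\hat\eps\le\ell^{-6}$. Then \eqref{H3} holds with $\hat\eps$ in place of $\eps$, while \eqref{H1} and \eqref{H2} give
\begin{equation}\label{eq:flat}
\|U-V\|\le\omega,\qquad |U(x)-U(y)|\vee|V(x)-V(y)|\le\omega(1+|x-y|)\quad(x,y\in\R).
\end{equation}

\begin{lemma}\label{lem:green}
In these units, let $|k|\ge1$, $|\arg k|\le\pi/3$ and $R=|x-y|$. Then
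\begin{align}
G^U_k(x,y)&=e^{U(y)}k^{-1}\exp\big(-kR+O(\omega(1+|k|R))\big),\label{G1}\\
\partial_xG^U_k(x,y)&=\sgn(y-x)\,k\,(1+O(\omega))\,G^U_k(x,y)\qquad(x\ne y),\label{G2}\\
G^V_k(x,y)&=G^U_k(x,y)\exp\big(O(\hat\eps|k|^2(1+R))\big).\label{G3}
\end{align}
\end{lemma}

\begin{proof}
We first show that, everywhere on $\R$,
\begin{equation}\label{eq:m1}
e^Um^U_\pm=1+O(\omega),\qquad e^Vm^V_\pm=1+O(\omega).
\end{equation}
The four cases are alike, so consider $m=m^V_+$ at a point $x$. Adding a constant to $V$ does not change $e^Vm$, so we may assume $V(x)=0$. The function $\rho=(m-1)/(m+1)$ satisfies $|\rho|<1$, because $\operatorname{Re}m>0$. By \eqref{eq:ric},
\[
\rho'=\tfrac k2\big(e^V(1+\rho)^2-e^{-V}(1-\rho)^2\big),
\quad\text{hence}\quad
|\rho'-2k\rho|\le4|k|(e^{|V|}-1).
\]
Since $2\operatorname{Re}k\ge|k|\ge1$, integrating from $x$ to $\infty$ yields
\[
|\rho(x)|\le4|k|\int_0^\infty e^{-|k|z}\big(e^{\omega(1+z)}-1\big)\,dz\le C\omega .
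\]
This proves \eqref{eq:m1}. Now \eqref{G1} follows from \eqref{eq:green} and \eqref{eq:flat}. Moreover, $\partial_x\log G_k^U(x,y)$ equals $ke^Um^U_-(x)$ for $x<y$ and $-ke^Um^U_+(x)$ for $x>y$. This gives \eqref{G2}.

Next we show that
\begin{equation}\label{eq:m2}
e^U|m^V_\pm-m^U_\pm|\le C\hat\eps|k| .
\end{equation}
Take the upper sign and fix $x$. After subtracting the same constant from $U$ and $V$, we have $U(x)=0$. Let
\[
F_\pm(z)=\int_x^z(e^{\pm V}-e^{\pm U}),\qquad
\mathcal E(z)=\exp\Big(-k\int_x^ze^U(m^U_++m^V_+)\Big).
\]
By \eqref{eq:ric}, the bounded function $\Delta=m_+^V-m_+^U$ satisfies
\[
(\mathcal E\Delta)'=k\,\mathcal E\,\big((m_+^V)^2F_+'-F_-'\big).
\]
For $z\ge0$, \eqref{H3} and \eqref{eq:flat} give $|F_\pm(x+z)|\le C\hat\eps(1+z)e^{\omega z}$. By \eqref{eq:m1} we have $|\mathcal E(x+z)|\le e^{-3|k|z/4}$. Together with \eqref{eq:ric}, this bounds the derivatives of $\mathcal E$ and $\mathcal E(m^V_+)^2$ at $x+z$ by $C|k|e^{-3|k|z/4+2\omega z}$. We integrate over $[x,\infty)$ by parts and obtain
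\[
|\Delta(x)|\le C\hat\eps|k|^2\int_0^\infty(1+z)e^{-|k|z/2}\,dz\le C\hat\eps|k|,
\]
which is \eqref{eq:m2}.

To prove \eqref{G3}, compare \eqref{eq:green} for $U$ and $V$. By \eqref{eq:m1} and \eqref{eq:m2}, the prefactors have ratio $\exp(O(\hat\eps|k|))$. The exponents differ by
\[
k\int_x^ye^U\Delta+k\int_x^y(e^V-e^U)\,m^V_+ .
\]
The first term is $O(\hat\eps|k|^2R)$. For the second, cut $[x,y]$ into at most $1+R$ intervals of length at most $1$ and integrate by parts on each. Since $|m_+^V|+|(m_+^V)'|\le C|k|e^{-U}$, Inequality~\eqref{H3} bounds this term by $C\hat\eps|k|^2(1+R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
We stay in the rescaled units, so $t=1$. The walk takes an even number $n=1/(\vartheta\hat\delta^2)$ of steps, and $w(k)$ is now formed with $\hat\delta$.

(a) Take $k=\ell/8$. By \eqref{eq:m1} we have $(\log u_-)'\ge k/2$ for both potentials. Along the diffusion, $e^{-k^2s/2}u_-$ is a positive local martingale. Along the walk, $w(k)^{-j}u_-$ is a positive martingale by Lemma~\ref{lem:res}, and $w(k)^n\le e^{k^2}$. The maximal inequality bounds the probability of moving $\ell/2$ to the right by $e^{k^2-k\ell/4}=e^{-\ell^2/64}$. For the other direction use $u_+$.

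(b) Let $R=|x-y|\le10\ell$. Let $\Gamma$ be the contour $\{1+R+se^{\pm i\pi/3}:s\ge0\}$, oriented upwards. Its image under $k\mapsto k^2/2$ surrounds the spectrum of $\cL^U$, so
\begin{equation}\label{eq:contour}
q_1(x,y)=\frac1{2\pi i}\int_\Gamma e^{k^2/2}\,G_k^U(x,y)\,k\,dk .
\end{equation}
By Cauchy's theorem the integral does not depend on the position of the vertex in $[1,\infty)$. We may therefore keep $\Gamma$ fixed when differentiating in $x$. On $\Gamma$ we have
\begin{equation}\label{eq:saddle}
|e^{k^2/2-kR}|\le C\gamma_1(R)\,e^{-s^2/8},\qquad 1+|k|R\le C(\ell^2+s^2).
\end{equation}
Insert \eqref{G1} and \eqref{G2} into \eqref{eq:contour}. Without the error terms we would get the Gaussian kernel and its derivative. Since $\omega\ell^2\le1$, the bounds \eqref{eq:saddle} give
\[
|p_1(x,y)-\gamma_1(R)|\le C\omega\ell^2\gamma_1(R),\qquad
|\partial_xp_1(x,y)-(y-x)\gamma_1(R)|\le C\omega\ell^3\gamma_1(R),
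\]
the latter for $x\ne y$. This implies (b).

(c) We use Cauchy's formula $\Pi^n=\frac1{2\pi i}\oint w^n(w-\Pi)^{-1}dw$. Let $\Gamma_0$ be the part of $\Gamma$ with $s\le\ell^2$. On $\Gamma_0$ we have $|k|\le2\ell^2$, and therefore
\begin{equation}\label{eq:wn}
w(k)-1=\tfrac12\vartheta\hat\delta^2k^2(1+o(1)),\qquad
w(k)^n=\exp\big(k^2/2+O(\hat\delta^2\ell^8)\big).
\end{equation}
So the arc $w(\Gamma_0)$ avoids $(-\infty,1]$. Its end points $w_*,\bar w_*$ satisfy $w_*=1+o(1)$, $|\operatorname{Im}w_*|\ge\hat\delta^2$ and $|w_*|^n\le e^{-\ell^4/5}$.

If $\vartheta<1$, we close the contour by the long arc of the circle $|w|=|w_*|$. If $\vartheta=1$, we close it by $-w(\Gamma_0)$ and two arcs of that circle. In this case $-w(\Gamma_0)$ contributes the same as $w(\Gamma_0)$, because the walk has period $2$ and both $n$ and $(x-y)/\hat\delta$ are even. In both cases the contour winds once around the spectrum, and the circular arcs keep a distance at least $\hat\delta^2$ from it. By self-adjointness, on these arcs
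\[
|(w-\Pi)^{-1}(x,y)|\le\hat\delta^{-2}\sqrt{\mu(y)/\mu(x)}\le C\delta^{-2}.
\]
With \eqref{eq:res} we arrive at
\[
\Pi^n(x,y)=\frac{a\mu(y)}{2\pi i}\int_{\Gamma_0}w(k)^n\,G_k^V(x,y)\,k\,dk+O(\delta^{-2}e^{-\ell^4/5}).
\]
By \eqref{G3} and \eqref{eq:wn}, the integrand is that of \eqref{eq:contour} times $1+O(\hat\eps\ell^5)$. By \eqref{G1}, \eqref{eq:saddle} and (b), the modulus of the integrand in \eqref{eq:contour} has integral at most $Cq_1(x,y)$ over $\Gamma$, and at most $Ce^{-c\ell^4}q_1(x,y)$ over $\Gamma\setminus\Gamma_0$. Finally $\mu(y)q_1(x,y)\ge c\delta e^{-50\ell^2}$, so the additive error is also absorbed into the relative error $O(\hat\eps\ell^5)$.
\end{proof}

\section{Coupling on the path space}\label{sec:path}

In this section we prove Theorem~\ref{thm:det}. We need a stability estimate for quantiles. It will be applied on about $\ell$ successive scales, so the factor in front of $|c_1-c_0|$ has to be close to $1$.

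\begin{lemma}\label{lem:quantile}
Let $I$ be a compact interval and $s>0$. For $i=0,1$ let $\nu_i$ be the probability measure on $I$ with density proportional to $\exp(-(z-c_i)^2/(2s^2)+\psi_i(z))$, where $\psi_i$ is Borel and $|\psi_i|\le\eta$. Then the quantile functions of $\nu_0$ and $\nu_1$ differ by at most
\[
v=e^{6\eta}\big(|c_1-c_0|+3s\|\psi_1-\psi_0\|\big).
\]
\end{lemma}

\begin{proof}
Let $s=1$ and $I=[z_-,z_+]$. Interpolate $c_\theta$ and $\psi_\theta$ linearly in $\theta\in[0,1]$. Let $f_\theta$ and $F_\theta$ be the resulting density and distribution function. Let $g$ and $G$ be those obtained when $\psi_\theta$ is replaced by $0$, so that $e^{-2\eta}\le f_\theta/g\le e^{2\eta}$. With $S(z)=(c_1-c_0)z+(\psi_1-\psi_0)(z)$ we have
\[
\partial_\theta F_\theta(z)=-\iint_{x<z<y}(S(y)-S(x))f_\theta(x)f_\theta(y)\,dx\,dy .
\]
Let $z\in I$. From $g'(x)=-(x-c_\theta)g(x)$ we get
\[
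\iint_{x<z<y}(y-x)g(x)g(y)\,dx\,dy=g(z)-G(z)g(z_+)-(1-G(z))g(z_-)\le g(z).
\]
Also $\min(G(z),1-G(z))\le\sqrt{\pi/2}\,g(z)$, as one sees by integrating $g$ from $z$ away from $c_\theta$. Hence $|\partial_\theta F_\theta|\le vf_\theta=v\,\partial_zF_\theta$ almost everywhere on $[0,1]\times\R$. Since $F$ is Lipschitz in $(\theta,z)$, this implies $F_1(z-v)\le F_0(z)\le F_1(z+v)$ for all $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Step 1: spreading the walk over the line.}
On an interval $K=[i\ell^{-3},(i+1)\ell^{-3}]$, $i\in\Z$, the oscillation of $U$ is at most $1$. By \eqref{H3}, the ratio $c_K=\int_Ke^{-U}/\int_Ke^{-V}$ is $1+O(\eps\ell^3)$. Define an increasing homeomorphism $\varphi$ of $\R$ by
\[
\int_{i\ell^{-3}}^{\varphi(x)}e^{-U}=c_K\int_{i\ell^{-3}}^xe^{-V},\qquad x\in K .
\]
Again by \eqref{H3}, $|\varphi(x)-x|\le C\eps$. The cells $\varphi(I_y)$, $y\in a\delta\Z$, partition $\R$. Each lies within $C\eps$ of $y$ and satisfies
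\[
\int_{\varphi(I_y)}e^{-U}=(1+O(\eps\ell^3))\int_{I_y}e^{-V}.
\]

At each time $2h,4h,\dots$, replace the position $y$ of the walk $Y^\delta$ by an independent point of $\varphi(I_y)$ with density proportional to $e^{-U}$. This defines a Markov chain $\tilde Y$ with $\tilde Y_0=0$ that stays within $C\eps$ of the walk. For admissible $t$, Proposition~\ref{prop:kernel}(b) and symmetry show that $\log q_t$ is $C\ell/\sqrt t$-Lipschitz in each variable on $\{|x-y|\le10\ell\sqrt t\}$. By Proposition~\ref{prop:kernel}(c), the transition density $\tilde p_t$ of $\tilde Y$ therefore satisfies
\begin{equation}\label{eq:ratio}
\tilde p_t(x,y)=\big(1+O(\eps\ell^5/\sqrt t)\big)\,p_t(x,y),\qquad|x-y|\le5\ell\sqrt t .
\end{equation}

\emph{Step 2: the coarsest grid.}
Let $t_*$ be the smallest admissible time, so $t_*\le2\eps^2\ell^{12}$. Let $J$ be the largest integer such that $2^Jt_*$ is admissible. Put $t_j=2^{J-j}t_*$ for $0\le j\le J$. Then $J\le C\ell$ and $t_0>\ell^{-30}/2$. Let $N=\lceil T/t_0\rceil$ and $\mathbb T_j=t_j\Z\cap[0,Nt_0]$.

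An increment between neighbors in $\mathbb T_j$ is called \emph{large} if its modulus exceeds $\ell\sqrt{t_j}$. The grids have $O(\delta^{-2})$ points in total. By Proposition~\ref{prop:kernel}(a), the expected number of large increments of $Y$ and of $\tilde Y$ is negligible.

On the set where no increment along $\mathbb T_0$ is large, \eqref{eq:ratio} shows that the joint densities of $Y$ and $\tilde Y$ along $\mathbb T_0$ have ratio
\[
1+O(N\eps\ell^5/\sqrt{t_0})=1+O(\eps\ell^{50}).
\]
So we can couple the two processes on $\mathbb T_0$ in such a way that they coincide there outside an event of probability $C\eps\ell^{50}$.

\emph{Step 3: refinement.}
Suppose that the processes are coupled on $\mathbb T_{j-1}$, and let $t=t_j$. Consider a point of $\mathbb T_j\setminus\mathbb T_{j-1}$. Let $x_1,x_2$ and $\tilde x_1,\tilde x_2$ be the values of $Y$ and $\tilde Y$ at its two neighbors. The conditional laws $\nu$ and $\tilde\nu$ of the new values have densities proportional to $p_t(x_1,z)p_t(z,x_2)$ and $\tilde p_t(\tilde x_1,z)\tilde p_t(z,\tilde x_2)$. Assume that
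\begin{equation}\label{eq:good}
|x_1-x_2|\le2\ell\sqrt t,\qquad d:=\max_{i=1,2}|x_i-\tilde x_i|\le\ell\sqrt t .
\end{equation}
Let $c_0=(x_1+x_2)/2$, $c_1=(\tilde x_1+\tilde x_2)/2$ and $I=[c_0-2\ell\sqrt t,c_0+2\ell\sqrt t]$. Recall that $p_t(z,x)=e^{U(z)-U(x)}p_t(x,z)$. By Proposition~\ref{prop:kernel}(b) and \eqref{eq:ratio}, the laws $\nu(\cdot\,|\,I)$ and $\tilde\nu(\cdot\,|\,I)$ have the form in Lemma~\ref{lem:quantile}, with $s^2=t/2$ and
\begin{align*}
\psi_0(z)&=U(z)-U(c_0)+\Psi_t(x_1,z)+\Psi_t(x_2,z),\\
\psi_1(z)&=U(z)-U(c_0)+\Psi_t(\tilde x_1,z)+\Psi_t(\tilde x_2,z)+O(\eps\ell^5/\sqrt t).
\end{align*}
Put $\eta_j=\omega_{t_j}\ell^3+\eps\ell^5/\sqrt{t_j}$. On $I$ we have $|\psi_i|\le C\eta_j$ and $\sqrt t\,|\psi_1-\psi_0|\le C\eta_jd+C\eps\ell^5$. So the quantile coupling of the two conditioned laws gives values at distance at most
\[
e^{C\eta_j}d+C\eps\ell^5 .
\]

We use this quantile coupling with probability $\nu(I)\wedge\tilde\nu(I)$. With the remaining probability we draw independently from the normalized remainders of $\nu$ and $\tilde\nu$, and we speak of a \emph{failure}. If \eqref{eq:good} does not hold, we draw from $\nu\otimes\tilde\nu$. We do this independently at all new points. By the Markov property, both processes then have the correct law on $\mathbb T_j$.

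Under \eqref{eq:good}, a failure has conditional probability at most $\nu(I^c)+\tilde\nu(I^c)$, and a value outside $I$ creates a large increment. So the event that some failure occurs is negligible.

\emph{Step 4: conclusion.}
Summing geometric series gives
\[
\sum_{j\le J}\eta_j\le C\big(\ell^4t_0^{1/6}+J\ell^3\delta^{1/4}+\eps\ell^5t_J^{-1/2}\big)\le C/\ell .
\]
Suppose that the processes agree on $\mathbb T_0$ and that there is neither a failure nor a large increment. By induction on $j$, their distance on $\mathbb T_j$ is then at most
\[
Cj\eps\ell^5\exp\Big(C\sum_{i\le j}\eta_i\Big)\le C\eps\ell^6 .
\]
This is below $\eps\ell^7\le\ell\sqrt{t_J}$, so \eqref{eq:good} holds at every stage of the induction.

Finally, we sample $Y$ and $Y^\delta$ from their conditional laws given the values of $Y$ and $\tilde Y$ on $\mathbb T_J$. By Proposition~\ref{prop:kernel}(a), outside a negligible event neither process moves by more than $\ell\sqrt{t_J}\le2\eps\ell^7$ between neighboring points of $\mathbb T_J$. Thus $\|Y-Y^\delta\|\le C\eps\ell^7$ outside an event of probability $C\eps\ell^{50}$.
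\end{proof}

\section{Rate of convergence in probability}\label{sec:prob}

We return to the random potentials. Fix $r\in\delta\Z\cap[\ell^2+1,\ell^2+2]$. Let $\Omega_\eps$ be the event that, for some constant $w_0$, the pair $(W+w_0,V^\delta)$ satisfies Condition~(H$\eps$) on $[-r,r]$.

\begin{lemma}\label{lem:local}
Under any coupling of $V^\delta$ and $W$ there is a random variable $Z\ge0$ with negligible mean such that $D_\delta\le2\ell^2+Z$ always, and $D_\delta\le\eps\ell^{54}+Z$ on $\Omega_\eps$.
\end{lemma}

\begin{proof}
Take $Z=2E[\|X\|;\|X\|\ge\ell^2]+2E[\|X^\delta\|;\|X^\delta\|\ge\ell^2]$. Its mean is negligible by \eqref{eq:tail}, and the first bound is clear.

On $\Omega_\eps$ set $U(x)=W((-r)\vee x\wedge r)+w_0$. Let $V=V^\delta$ on $[-r,r)$ and $V=U$ elsewhere. Theorem~\ref{thm:det} applies to $(U,V)$ and gives a pair $(Y,Y^\delta)$. We can realize $X$ and $X^\delta$ so that each agrees with its counterpart until it leaves $[-\ell^2,\ell^2]$. Then $E\|X-X^\delta\|\le\eps\ell^8+2\ell^2\cdot\eps\ell^{51}+Z$.
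\end{proof}

By Fernique's theorem, $W$ violates \eqref{H1} on $[-r,r]$ with probability at most $Cre^{-c\ell^2}$, which is negligible. It remains to arrange \eqref{H2} and \eqref{H3}.

The KMT theorem \cite{KMT} provides a Brownian motion $B$ with variance $\sigma^2$ such that for all $n\ge1$ and $x\ge0$
\[
\PP\Big(\max_{i\le n}|\xi_1+\dots+\xi_i-B_i|>C\log n+x\Big)\le Ce^{-cx}.
\]
Consider an interval with end points in $\delta\Z$ and length at most $3\ell^2$. By scaling, the increments of $V^\delta$ from its left end point can be coupled with such a Brownian motion so that their difference $\zeta$ on the interval satisfies
\begin{equation}\label{eq:kmt}
\PP\big(\|\zeta\|>\sqrt\delta\,(C\ell+x)\big)\le Ce^{-cx},\qquad x\ge0.
\end{equation}
Put $g=\sqrt\delta\,\ell^2$. Then $\EE\|\zeta\|^4\le g^4$, and $\|\zeta\|\le g$ outside a negligible event.

To get below $\sqrt\delta$ in \eqref{H3}, we apply \eqref{eq:kmt} on short blocks. The error made on one block is cancelled by a drift on the next.

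\begin{propo}\label{prop:env}
Let $\beta\in(0,\frac16)$ and $\eps=\delta^{1-2\beta}$. There is a coupling of $V^\delta$ and $W$ with $\PP(\Omega_\eps)\ge1-\delta^{\beta-o(1)}$.
\end{propo}

\begin{proof}
\emph{Step 1: construction.}
Write $V=V^\delta$. Let $b=\delta\lceil\delta^{-1/2-\beta}\rceil$ and $x_j=-r+jb$ for $j\ge0$. Note that $g^2=\delta^{1-o(1)}$ and $gb=\delta^{1-\beta-o(1)}$.

For $u\in[0,b]$ let $V_j(u)=V(x_j+u)-V(x_j)$. Couple each $V_j$ with a Brownian motion $B_j$, in the same way and independently for different $j$, so that $\zeta_j=V_j-B_j$ satisfies \eqref{eq:kmt}. We symmetrize this coupling by an independent fair coin for each block. On heads we reverse the order of the $\xi_i$ in the block and replace $B_j(u)$ by $B_j(b)-B_j(b-u)$. This preserves both marginal laws and, with new constants, \eqref{eq:kmt}. It also ensures that
\begin{equation}\label{eq:sym}
\EE[V_j(b)B_j(u)]+\EE[V_j(b)B_j(b-u)]=\EE[V_j(b)B_j(b)] .
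\end{equation}

Define a function $\chi_j$ that vanishes outside $[x_j,x_{j+2}]$ as follows. On $[x_j,x_{j+1}]$ it equals $\zeta_j(\cdot-x_j)$. On $[x_{j+1},x_{j+2}]$ it is the polynomial of degree at most two that starts at $\zeta_j(b)$, ends at $0$ and makes
\begin{equation}\label{eq:zero}
\int\chi_j=0 .
\end{equation}
Then $\|\chi_j\|\le C\|\zeta_j\|$, and the polynomial has slope at most $C\|\zeta_j\|/b$. Put $\chi=\sum_j\chi_j$ and $\tilde W=V-\chi$. With $\chi_{-1}=0$,
\[
\tilde W(x_j+u)=V(x_j)+B_j(u)-\chi_{j-1}(x_j+u),\qquad u\in[0,b].
\]

So $\tilde W$ is continuous. Given the earlier blocks, its increments on block $j$ form a Brownian motion with a deterministic drift. By the Cameron--Martin formula, their relative entropy with respect to Brownian increments is at most $C\|\zeta_{j-1}\|^2/b$. By convexity, the expected entropy can only decrease if we condition on the past of $\tilde W$ alone. The chain rule thus bounds the relative entropy of the increments of $\tilde W$ on $[-r,r]$ by
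\[
Crg^2/b^2=\delta^{2\beta-o(1)}.
\]
By Pinsker's inequality there is a two-sided Brownian motion $W$ with $W=\tilde W-\tilde W(0)$ on $[-r,r]$ outside an event of probability $\delta^{\beta-o(1)}$.

It suffices to check \eqref{H2} and \eqref{H3} for $(\tilde W,V)$. The former holds outside a negligible event, since then $|\chi|\le Cg$ on $[-r,r]$.

\emph{Step 2: expansion of the integrals.}
Choose $O(\ell^2)$ windows $[x_i,x_i+3]$ such that each subinterval of $[-r,r]$ of length at most $1$ lies in one of them. Fix a window and subtract $V(x_i)$ from both potentials. By Bernstein's inequality and \eqref{eq:kmt}, outside a negligible event the following hold for all blocks meeting the window or adjacent to it. We have $|V|\le\ell^{3/4}$ and $\|\zeta_j\|\le g$, and the oscillation of $V$ over two consecutive blocks is at most $\ell\sqrt b$.

Set $\Lambda_j=\int(V-V(x_j))\chi_j$. Taylor's formula and \eqref{eq:zero} give
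\[
e^{\pm V}-e^{\pm\tilde W}=e^{\pm V}\big(\pm\chi+O(g^2)\big),\qquad
\pm\int e^{\pm V}\chi_j=e^{\pm V(x_j)}\big(\Lambda_j+O(\ell^2b^2g)\big).
\]
The window meets $O(1/b)$ blocks. For $x$ in the window, at most three of the $\chi_j$ are cut by the end points of $[x_i,x]$, and each of them contributes $O(e^{\ell^{3/4}}gb)$. Therefore
\begin{equation}\label{eq:expand}
\int_{x_i}^x\big(e^{\pm V}-e^{\pm\tilde W}\big)=\sum_{j\ge i:\ x_{j+2}\le x}e^{\pm V(x_j)}\Lambda_j+O(\delta^{1-\beta-o(1)}).
\end{equation}

\emph{Step 3: the $\Lambda_j$ are almost centered.}
The process $V_{j+1}$ is centered and independent of $\chi_j$. With \eqref{eq:zero} this gives
\[
\EE\Lambda_j=\int_0^b\EE\big[(V_j(u)-V_j(b))\,\zeta_j(u)\big]\,du .
\]
We have $2V_j\zeta_j=V_j^2-B_j^2+\zeta_j^2$ and $\EE V_j(u)^2=\sigma^2u+O(\delta)$. Hence $\EE[V_j(u)\zeta_j(u)]=O(g^2)$ for all $u\in[0,b]$. From $\EE[V_j(b)V_j(u)]=\sigma^2u+O(\delta)$ and \eqref{eq:sym} we get
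\[
\int_0^b\EE[V_j(b)\zeta_j(u)]\,du=\tfrac b2\,\EE[V_j(b)\zeta_j(b)]+O(b\delta)=O(bg^2).
\]
So $\EE\Lambda_j=O(bg^2)$. Replacing $\Lambda_j$ by $\Lambda_j-\EE\Lambda_j$ changes the sum in \eqref{eq:expand} by at most $\delta^{1-o(1)}$.

\emph{Step 4: conclusion.}
The variable $\Lambda_j$ depends only on blocks $j$ and $j+1$, and $\EE\Lambda_j^2\le Cb^3g^2$ by the Cauchy--Schwarz inequality. The weight $e^{\pm V(x_j)}1_{\{|V(x_j)|\le\ell^{3/4}\}}$ depends only on earlier blocks. With these weights, the centered sums over even $j$ and over odd $j$ are martingales. By Doob's inequality their maxima have $L^2$ norm at most $Ce^{\ell^{3/4}}gb=\delta^{1-\beta-o(1)}$.

By Markov's inequality, outside an event of probability $\delta^{\beta-o(1)}$, the left-hand side of \eqref{eq:expand} has modulus at most $\eps e^{-2\ell^{3/4}}$ for all windows and all $x$. As $e^{\pm\tilde W}\ge e^{-\ell^{3/4}-1}$ on the window, this implies \eqref{H3}.
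\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}(i)]
Apply Proposition~\ref{prop:env} with $\beta=\kappa/3$, and then Lemma~\ref{lem:local}. The event $\{Z>\delta\}$ is negligible. So outside an event of probability $\delta^{\kappa/3-o(1)}$ we have $D_\delta\le\delta^{1-2\kappa/3}\ell^{54}+\delta\le\delta^{1-\kappa}$.
\end{proof}

\subsection*{Optimality of the exponent $1$}

\begin{proof}[Proof of Theorem~\ref{thm:prob}(ii)]
Let $t_\delta=h\lfloor T/h\rfloor$. The functional $F(x)=\operatorname{dist}(x(t_\delta),\delta\Z)$ is $1$-Lipschitz and vanishes on the paths of the walk. Hence $D_\delta\ge\int F\,dP^W$, and the right-hand side depends on $W$ only.

Fix $W$. By continuity of the transition density and Scheff\'e's lemma, the law of $X_{t_\delta}$ converges in total variation to that of $X_T$, which is absolutely continuous. So the fractional part of $X_{t_\delta}/\delta$ is asymptotically uniform. Thus $\delta^{-1}\int F\,dP^W\to\frac14$ for almost every $W$.
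\end{proof}

\section{Rate of convergence in the mean}\label{sec:mean}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(i)]
Apply \eqref{eq:kmt} on $[-r,r]$. Outside a negligible event, $|V^\delta-W-w_0|\le g$ on this interval for a suitable constant $w_0$. Then \eqref{H2} holds, and so does \eqref{H3} with $\eps=2g$. Hence the complement of $\Omega_{2g}$ is negligible. Both claims follow from Lemma~\ref{lem:local}, because $2g\ell^{54}=2\sqrt\delta\,\ell^{56}$.
\end{proof}

\subsection*{Optimality of the exponent $1/2$}

Averaged over $W$, the law of $X_t$ is symmetric. We show that a skewed environment gives the walk a drift of order $\sqrt\delta$. At a geometric time the influence of a single site can be computed exactly.

\begin{lemma}\label{lem:site}
Let $S$ be a Markov chain on $\Z$ with steps $\pm1$. Let $N$ be independent of $S$ with $P(N\ge j)=z^j$, where $z\in(0,1)$. Fix $i\in\Z$. For $v\in(-1,1)$ let $F(v)$ be the value of $E_0S_N$ when the mean step at $i$ is set to $v$. For $v=0$ define
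\[
K=E_i\sgn(S_N-i),\qquad
M=P_0(S\text{ visits $i$ by time }N)\,\big(E_i|S_N-i|-K\,E_i(S_N-i)\big).
\]
Then $F(v)-F(0)=Mv/(1+vK)$.
\end{lemma}

\begin{proof}
Start at $i$ and decompose the event $\{S_N=i+y\}$ at the last visit to $i$. As $N$ is memoryless, its probability is the product of two factors. The first is the expected number of visits to $i$ up to time $N$, which does not depend on $y$. The second is the probability of ending at $i+y$ without returning to $i$. It equals $1+v\sgn y$ times its value for $v=0$.

So passing from $0$ to $v$ multiplies $P_i(S_N=i+y)$ by $(1+v\sgn y)/(1+vK)$. The claim follows from the strong Markov property at the first visit to $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(ii)]
Let $N'$ be independent of everything else, with $\PP(N'\ge j)=e^{-\ell^3hj}$. We first show that
\begin{equation}\label{eq:drift}
\EE X^\delta_{hN'}=(1+o(1))\,\frac{\EE\xi_0^3}{24}\,\sqrt\delta\,\ell^{-3}.
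\end{equation}
After deleting the steps at which the walk stays put, $X^\delta_{hN'}$ has the law of $\delta S_N$. Here $S$ and $N$ are as in Lemma~\ref{lem:site}, with mean steps $v_i=-\tanh(\sqrt\delta\,\xi_i/2)$ and
\[
z=\frac{\vartheta e^{-\ell^3h}}{1-(1-\vartheta)e^{-\ell^3h}}=1-(1+o(1))\,\ell^3\delta^2 .
\]

\emph{Step 1: changing the signs one at a time.}
By reflection, replacing all $\xi_j$ by $-\xi_j$ changes the sign of $\EE S_N$. We make this replacement site by site, from left to right. The resulting sum telescopes, because $S$ visits only $[-N,N]$ and $\EE N<\infty$.

Let $K_i,M_i$ be the quantities of Lemma~\ref{lem:site} in the environment that equals $-\xi_j$ for $j<i$, zero at $i$, and $\xi_j$ for $j>i$. They are independent of $\xi_i$. The lemma gives $F(v)-F(-v)=2Mv/(1-v^2K^2)$, and so
\begin{equation}\label{eq:lind}
\EE S_N=\sum_{i\in\Z}\EE\frac{M_iv_i}{1-v_i^2K_i^2}
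=\delta^{3/2}\sum_{i\in\Z}\EE\Big[M_i\Big(\frac{\EE\xi_0^3}{24}(1-3K_i^2)+O(\delta)\Big)\Big].
\end{equation}
In the second equality we used $|K_i|\le1$ and
\[
\EE v_i=\tfrac1{24}\delta^{3/2}\EE\xi_0^3+O(\delta^{5/2}),\quad
\EE v_i^3=-\tfrac18\delta^{3/2}\EE\xi_0^3+O(\delta^{5/2}),\quad
\EE\frac{|v_i|^5}{1-v_i^2}=O(\delta^{5/2}).
\]

\emph{Step 2: evaluation by embedding.}
Define $\delta'>0$ by $z=1/\cosh(\sqrt2\delta')$, so that $\delta'\sim\delta\ell^{3/2}$. In each of the above environments, $\delta'S$ is the walk with mesh $\delta'$ and $\vartheta=1$ in a step potential. The jumps of this potential are independent and centered, with variance at most $\sigma^2\delta$. Embed the walk into the corresponding diffusion $Y$. Let $\mathbf e$ be an independent exponential time with mean $1$. By Lemma~\ref{lem:emb} we may take for $N$ the number of steps completed by time $\mathbf e$. Then $|\delta'S_N-Y_{\mathbf e}|\le\delta'$.

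Lemma~\ref{lem:tail} applies with uniform constants, from any starting site. It gives
\begin{equation}\label{eq:tail2}
\PP\Big(\delta'\max_{j\le N}|S_j-S_0|\ge y\Big)\le Ce^{-cy}.
\end{equation}
By the Cauchy--Schwarz inequality, this implies $\EE(\delta'M_i)^2\le Ce^{-c\delta'|i|}$.

Since $\delta/\delta'\to0$, the potential tends to $0$ locally uniformly, in probability. By \eqref{eq:timechange}, the quenched law of $Y$ therefore converges weakly, in probability, to that of a standard Brownian motion $B$. Such a Brownian motion hits $x$ before time $\mathbf e$ with probability $e^{-\sqrt2|x|}$, and $E|B_{\mathbf e}|=1/\sqrt2$. We use \eqref{eq:tail2} for uniform integrability. For fixed $x$ and $i=\lfloor x/\delta'\rfloor$ we get
\[
K_i\to0,\qquad\delta'M_i\to\tfrac1{\sqrt2}\,e^{-\sqrt2|x|}\qquad\text{in probability.}
\]
The limit has integral $1$ over $x\in\R$. By the second moment bound and dominated convergence, the last sum in \eqref{eq:lind} is asymptotic to $\EE\xi_0^3/(24\delta'^2)$. This proves \eqref{eq:drift}.

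\emph{Step 3: fixed times.}
We have $|f(x)-x|\le C|x|1_{\{|x|>1\}}$. The bound \eqref{eq:tail2} also holds in the original environment, and it gives $\PP(\delta|S_N|\ge y)\le Ce^{-cy\ell^{3/2}}$. So $\EE f(X^\delta_{hN'})$ differs from \eqref{eq:drift} by a negligible amount. The contribution of $\{hN'>T\}$ is at most $C\delta\,\EE[N';hN'>T]$, which is negligible too.

As $N'$ is independent of the walk, there must be some $t\in[0,T]$ with $|\EE f(X^\delta_t)|\ge c\sqrt\delta\,\ell^{-3}$. Finally $\EE f(X_t)=0$, because $f$ is odd and $W(-\,\cdot)$ has the law of $W$.
\end{proof}

\end{document}
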